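# Order of the solid–fluid transition in infinite-range cosine models on arbitrary lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komatsu introduced particle systems that freeze under infinite-range cosine potentials built from the shortest reciprocal lattice vectors, and examined four lattices numerically. We determine the order of the transition rigorously for every lattice of dimension $d\le6$. It is of the first order if three or four shortest vectors add up to zero, and of the second order otherwise. This criterion fails in every dimension $d\ge7$, and no finite order of the Landau expansion can replace it. In all dimensions we bound the transition temperature within a factor $\log(30d)$, and show that the largest number of shortest vectors compatible with continuous freezing is of order $d\log d$. For the triangular, bcc and fcc models we prove that the order parameters are equal and that there is exactly one transition.

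## 1. Introduction

Few particle systems allow freezing to be derived from the Hamiltonian without approximation. Following Kirkwood and Monroe [1], we call a state solid if its density has a nonzero Fourier component at a nonzero wave vector. Carmesin and Fan [2] solved a one-dimensional model with a cosine potential and a hard core. Komatsu [3] dropped the hard core and reduced the partition function in any dimension to a finite-dimensional maximization. He assumed equal order parameters and found numerically that the triangular, body-centered cubic (bcc) and face-centered cubic (fcc) models have first-order transitions, whereas the simple cubic model has a second-order one. In later work [4] he drew from such examples the rule that the transition is of the first order exactly when the wave vectors are linearly dependent.

Rigorous results on the order of mean-field transitions come mainly from the study of the McKean–Vlasov equation. Chayes and Panferov [5] related continuity to the global stability of the fluid at its instability point. Carrillo, Gvalani, Pavliotis and Schlichting [6] proved that three resonant modes force a discontinuity, as in Landau's argument [7]. They also proved continuity when one mode sufficiently dominates the rest. Sharp thresholds have recently been obtained for models on the circle [8, 9]. In the present models, however, many linearly dependent modes become unstable at the same temperature, and these results do not give a necessary and sufficient condition.

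In this paper we give such a condition for all lattices with $d\le6$, and show that six is the exact limit of its validity. It follows that the rule of [4] is true for $d\le3$ and false from $d=4$ on. Section 2 defines the models, and sections 3 and 4 reduce the partition function and establish the symmetry of the equilibrium states. Section 5 contains the classification (Theorem 2), the phase diagram of the three first-order models of [3] (Theorem 3), and the results for arbitrary dimension (Theorem 4). Section 6 is a summary. Technical proofs are given in the appendices.

## 2. Models

Let $\Gamma\subset\mathbb R^d$ be a lattice, regarded as the reciprocal lattice of a crystal. Let $\pm k_1,\dots,\pm k_n$ be all its shortest nonzero vectors, scaled to length one, and put $K=\{k_1,\dots,k_n\}$. For $N$ particles of unit mass and $J>0$, the Hamiltonian is
$$
H=\sum_i\frac{p_i^2}{2}-\frac JN\sum_{\alpha=1}^n\sum_{i,j}\cos k_\alpha\cdot(x_i-x_j).\tag{1}
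$$
The container is a union of primitive cells of the crystal. We write $\langle\cdot\rangle$ for the average over one cell, $\theta_\alpha=k_\alpha\cdot x$, and $t=T/J$, with Boltzmann's constant equal to one. The order parameters are $r_\alpha=|N^{-1}\sum_je^{ik_\alpha\cdot x_j}|$, so no external field is needed.

A *relation* is an element of
$$
R=\Big\{m\in\mathbb Z^n:\ \sum_\alpha m_\alpha k_\alpha=0\Big\},
$$
and its length is $\sum_\alpha|m_\alpha|$. A *resonance* is a relation of length three or four. The $k_\alpha$ have equal length and no two are parallel. Hence no nonzero relation is shorter than three, and the nonzero entries of a resonance are $\pm1$.

Graphs provide many examples. Given a connected graph on $d+1$ vertices with edge set $E$, give $\{z\in\mathbb Z^{d+1}:\sum z_a=0\}$ the quadratic form
$$
|z|^2-\varepsilon\sum_{\{a,b\}\notin E}z_az_b .
$$
Its value on $e_a-e_b$ is $2$ for an edge and $2+\varepsilon$ for a non-edge. Every other nonzero vector has $|z|^2\ge4$. For small $\varepsilon>0$, the shortest vectors therefore correspond exactly to the edges. The relations are the integer circulations, and the shortest one has length equal to the girth.

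The triangular, bcc, fcc and simple cubic models have the same relations as the triangle, the complete graph on four vertices, the 4-cycle and a tree, respectively.

## 3. Reduction of the partition function

Let $Z_0$ be the partition function of the ideal gas. As in [3], the Hubbard–Stratonovich transformation gives
$$
\frac Z{Z_0}=\Big(\frac{Nt}{4\pi}\Big)^n\int_{\mathbb C^n}e^{N\psi_t(z)}\,dz,\qquad
\psi_t(z)=\log\Phi(z)-\frac t4|z|^2,\tag{2}
$$
where
$$
\Phi(z)=\Big\langle\exp\sum_\alpha\operatorname{Re}\big(z_\alpha e^{i\theta_\alpha}\big)\Big\rangle .
$$
Since $\log\Phi(z)\le\sum|z_\alpha|$, Laplace's method shows that $N^{-1}\log(Z/Z_0)\to\max\psi_t$ and that $z$ concentrates on the maximizers.

Given the particle positions, $z_\alpha$ is Gaussian with variance $O(1/N)$, and its mean has modulus $2r_\alpha/t$. The limiting order parameters are thus $r_\alpha=t|z_\alpha|/2$, with $z$ a maximizer. The potential energy per particle is $-J\sum r_\alpha^2$.

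## 4. Bessel expansion and structure of the maximum

Write $z_\alpha=u_\alpha e^{i\varphi_\alpha}$ with $u_\alpha\ge0$. The expansion $e^{u\cos\theta}=\sum_jI_j(u)e^{ij\theta}$ in modified Bessel functions yields
$$
\Phi(z)=\sum_{m\in R}e^{im\cdot\varphi}\prod_\alpha I_{m_\alpha}(u_\alpha).\tag{3}
$$
Hence $\Phi(z)\le\Phi(u)$, as observed in [3]. Equality requires $e^{im\cdot\varphi}=1$ for every relation supported where $u_\alpha>0$. In that case the phases define a character of the lattice generated by those $k_\alpha$, and a translation of $x$ removes them.

It therefore suffices to study the set $M_t$ of maximizers of $\psi_t$ in $[0,\infty)^n$. Every $u\in M_t$ is a critical point, so
$$
r_\alpha=\frac{tu_\alpha}2=\partial_\alpha\log\Phi(u)\le1.\tag{4}
$$

A minimal linearly dependent subset of $K$ is called a circuit. The next lemma is Ginibre's inequality [10] with a condition for strictness. It is proved in Appendix A.

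**Lemma 1.** *For $u\ge0$ we have $\partial_\alpha\partial_\mu\log\Phi(u)\ge0$. The inequality is strict if all components of $u$ are positive and $k_\alpha\ne k_\mu$ lie in a common circuit.*

**Theorem 1.** *For every lattice the following hold.*

*(a) If $t<t'$, $u\in M_t$ and $v\in M_{t'}$, then $v\le u$ componentwise.*

*(b) $M_t$ has a greatest and a least element, both invariant under the point group of $\Gamma$. They coincide for all but countably many $t$.*

*(c) Suppose that the point group is transitive on the pairs $\pm k_\alpha$ and that any two $k_\alpha$ lie in a common circuit. Then, for every $t$, each element of $M_t$ has equal components.*

*Proof.* We use the supermodularity argument of Topkis [11]. Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. Integrating Lemma 1 gives
$$
\log\Phi(u\vee v)+\log\Phi(u\wedge v)\ge\log\Phi(u)+\log\Phi(v).
$$
For $t\le t'$, $u\in M_t$ and $v\in M_{t'}$, it follows that
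$$
0\ge[\psi_t(u\vee v)-\psi_t(u)]+[\psi_{t'}(u\wedge v)-\psi_{t'}(v)]\ge\frac{t'-t}4\big(|v|^2-|u\wedge v|^2\big)\ge0 .
$$
For $t<t'$ this proves (a).

For $t=t'$ it shows that the compact set $M_t$ is closed under $\vee$ and $\wedge$, so it has a greatest and a least element. The point group preserves $\psi_t$ and therefore fixes both. By (a), the intervals spanned by $\sum u_\alpha$ over the different sets $M_t$ have disjoint interiors. This proves (b).

For (c), let $u\in M_t$ have largest component $u_\alpha=b>0$. The componentwise maximum of the images of $u$ under the point group is $b\mathbf 1$, where $\mathbf1=(1,\dots,1)$. Thus $b\mathbf1\in M_t$. By (4), $\partial_\alpha\log\Phi$ has the same value at $u$ and at $b\mathbf1$. By Lemma 1 it increases strictly along the segment between them unless $u=b\mathbf1$. ∎

Define
$$
t_c=\sup_{u\ne0}\frac{4\log\Phi(u)}{|u|^2},\qquad T_c=Jt_c .
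$$
The ratio tends to $1$ at the origin and to $0$ at infinity, so $1\le t_c<\infty$. For $t>t_c$ we have $M_t=\{0\}$, and for $t<t_c$ we have $0\notin M_t$. We call the transition second order if the order parameters tend to zero as $t\uparrow t_c$, and first order if they jump. The following criterion is of the type used in [5, 6].

**Lemma 2.** *The transition is of the second order, with $t_c=1$, if*
$$
\Phi(u)<e^{|u|^2/4}\quad\text{for all }u\in[0,2]^n\setminus\{0\}.\tag{5}
$$
*Otherwise it is of the first order and has a latent heat.*

*Proof.* By (4), $M_1\subset[0,2]^n$. So (5) gives $M_1=\{0\}$ and $t_c=1$. As $t\uparrow1$ the maximizers are bounded, and their limit points lie in $M_1$.

If (5) fails, the supremum defining $t_c$ is attained at some $u^*\ne0$. Then $0,u^*\in M_{t_c}$. By Theorem 1(a), every maximizer at $t<t_c$ is at least $u^*$. ∎

## 5. Behavior of the transition

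### 5.1. Classification up to dimension six

**Theorem 2.**

*(a) In any dimension, a resonance implies a first-order transition with $T_c>J$.*

*(b) If $d\le6$ and there is no resonance, the transition is of the second order with $T_c=J$. Moreover, $r_\alpha^2\sim2(1-T/J)$ for every $\alpha$ as $T\uparrow J$.*

*(c) For every $d\ge7$ there is a lattice without resonance whose transition is of the first order.*

*Proof of (a).* Put $u_\alpha=2s$ on the $w$ vectors of the resonance, and $u_\alpha=0$ elsewhere. By (3), $\Phi(u)\ge I_0(2s)^w+2I_1(2s)^w$. Since $\log I_0(2s)=s^2-s^4/4+O(s^6)$,
$$
\psi_1(u)\ge\begin{cases}2s^3+O(s^4),&w=3,\\ s^4+O(s^6),&w=4.\end{cases}
$$
This is positive for small $s>0$. ∎

The case $w=3$ is the known cubic mechanism [6, 7]. The case $w=4$ shows that the first-order transition of the fcc model, attributed in [3] to terms of sixth or higher order, is already forced by the quartic term.

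Part (b) requires the global inequality (5). We first restrict the possible relations by reducing them modulo two, a classical device for short lattice vectors (see [12]). The image $C$ of $R$ in $\mathbb F_2^n$ is a binary linear code. Since $R\cap2\mathbb Z^n=2R$, its dimension is $\operatorname{rank}R\ge n-d$, and more precisely $n=\operatorname{rank}R+\operatorname{rank}K$.

**Lemma 3.** *Suppose that there is no resonance. Then every nonzero word of $C$ has weight at least five.*

*If also $d\le6$, then $\operatorname{rank}R\le2$. Rank two requires $d=6$ and $n=8$. In that case the eight coordinates, as linear forms on $C\cong\mathbb F_2^2$, are the three nonzero forms with multiplicities $2,3,3$.*

*Proof.* Suppose that a word has weight $1\le w\le4$, say with support $\{1,\dots,w\}$. Then all the vectors $\frac12(\pm k_1\pm\dots\pm k_w)$ belong to $\Gamma$. None is zero, because there is no resonance. Their mean squared length is $w/4$, so $w=4$ and all of them are shortest vectors. But two of them differ by $k_1$, which is a resonance. This proves the first claim.

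Now let $d\le6$ and suppose $\dim C\ge3$. Requiring $\dim C-3$ coordinates to vanish, and deleting them, we find a three-dimensional code of length at most $9$ and minimum weight at least five. Each coordinate is nonzero on at most four of its words, so the total weight is at most $36$. At least three of the seven nonzero words have even weight. The total is therefore at least $3\cdot6+4\cdot5=38$, a contradiction.

If $\dim C=2$, then $n\le d+2\le8$. The total weight is at most $2n$ and at least $5+5+6$. Hence $n=8$, $d=6$, the weights are $5,5,6$, and each coordinate vanishes on exactly one nonzero word. The multiplicities are $8-6$, $8-5$ and $8-5$. ∎

Put
$$
g_j(u)=\frac{I_j(u)}{I_0(u)},\qquad \delta(u)=\frac{u^2}4-\log I_0(u),\qquad \tau(u)=\frac u{\sqrt{u^2+4}} .
$$
The following bounds are proved in Appendix B.

**Lemma 4.** *For $0\le u\le2$ we have $\tau^2\le\frac12$, $g_j\le\tau/|j|!$ for $j\ne0$, and*
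$$
\delta\ge\tfrac34\tau^5,\qquad 3\delta\ge(1.4+1.55\,\tau)\,\tau^5 .
$$

We also use $\sigma_p=\sum_{j\ge1}(j!)^{-p}$, which satisfies $\sigma_3<1.13$, $\sigma_5<1.035$ and $\sigma_6<1.02$.

*Proof of Theorem 2(b).* We verify (5), taking $0\ne u\in[0,2]^n$.

**Rank zero.** Here $\Phi=\prod I_0(u_\alpha)$, and (5) follows from $\delta(u)>0$ for $u>0$.

**Rank one.** The generator of $R$ has at least five nonzero entries, say the first five. Write $\tau_\alpha=\tau(u_\alpha)$. By (3), Lemma 4 and the arithmetic–geometric mean inequality,
$$
\frac{\Phi(u)}{\prod I_0(u_\alpha)}\le1+2\sigma_5\,\tau_1\cdots\tau_5\le1+\frac{2.07}5\sum_{\alpha\le5}\tau_\alpha^5\le1+\sum_\alpha\delta(u_\alpha)<e^{\sum_\alpha\delta(u_\alpha)} .
$$
This is (5).

**Rank two.** Identify $R$ with $\mathbb Z^2$, so that $m_\alpha=\ell_\alpha(\xi)$ for integer linear forms $\ell_\alpha$. Let $A_1,A_2,A_3$ be their classes modulo two, of sizes $2,3,3$. Put $f_\alpha(\xi)=e^{-u_\alpha^2/4}I_{\ell_\alpha(\xi)}(u_\alpha)$. Hölder's inequality with $18$ factors gives
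$$
e^{-|u|^2/4}\Phi(u)=\sum_\xi\prod_\alpha f_\alpha(\xi)\le\prod_{(\alpha,\mu,\nu)\in A_1\times A_2\times A_3}\Big(\sum_\xi f_\alpha^2f_\mu^3f_\nu^3\Big)^{1/18}.\tag{6}
$$
Each inner sum equals $(1+S)e^{-D}$, where
$$
D=2\delta(u_\alpha)+3\delta(u_\mu)+3\delta(u_\nu),\qquad
S=\sum_{\xi\ne0}g_{\ell_\alpha(\xi)}(u_\alpha)^2\,g_{\ell_\mu(\xi)}(u_\mu)^3\,g_{\ell_\nu(\xi)}(u_\nu)^3 .
$$
We claim that $S\le D$. Then every factor in (6) is at most one, and at least one factor is smaller, which proves (5).

Put $a=\tau_\alpha$, $b=\tau_\mu$ and $c=\tau_\nu$. The three forms are distinct and nonzero modulo two. They are therefore pairwise linearly independent, and their sum takes only even values.

On the line $\ell_\nu=0$ we have $\xi=j\xi_0$ with $j\in\mathbb Z$, and the other two forms have modulus at least $|j|$. This line contributes at most $2\sigma_5a^2b^3$ to $S$. In the same way, the lines $\ell_\mu=0$ and $\ell_\alpha=0$ contribute at most $2\sigma_5a^2c^3$ and $2\sigma_6b^3c^3$.

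Off these lines, $\xi$ is determined by the pair of nonzero integers $(\ell_\mu,\ell_\nu)$. If both have modulus one, then $\ell_\alpha$ is even, so $|\ell_\alpha|\ge2$. The remaining contribution is thus at most
$$
a^2b^3c^3\big[4\cdot\tfrac14+4(\sigma_3^2-1)\big]\le1.06\,b^3c^3,
$$
where we used $a^2\le\frac12$. Altogether,
$$
S\le2.07\,a^2(b^3+c^3)+3.1\,b^3c^3 .
$$
Now apply $a^2b^3\le\frac25\lambda^{-3}a^5+\frac35\lambda^2b^5$ with $\lambda=1.05$, the same bound for $a^2c^3$, and $2b^3c^3\le b^6+c^6$. We obtain
$$
S\le1.5\,a^5+(1.4+1.55\,b)\,b^5+(1.4+1.55\,c)\,c^5\le D
$$
by Lemma 4. This proves the claim, and Lemma 2 gives a second-order transition at $t=1$.

**Critical behavior.** Without a resonance, (3) gives
$$
\psi_t(u)=\sum_\alpha\Big[\frac{1-t}4u_\alpha^2-\frac{u_\alpha^4}{64}\Big]+O(|u|^5).
$$
The maximizers tend to zero and have $\psi_t\ge0$, so $|u|^2=O(1-t)$. Put $u=\sqrt{1-t}\,v$. Then $\psi_t/(1-t)^2$ converges locally uniformly to $\sum(v_\alpha^2/4-v_\alpha^4/64)$, whose only nonnegative maximizer has all $v_\alpha^2=8$. The stated asymptotics follow from (4). ∎

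*Proof of Theorem 2(c).* Take the cycle on the vertices $0,1,\dots,7$ and add the chords $\{0,4\}$ and $\{2,6\}$. This graph has ten edges, and its cycles are four pentagons, two hexagons and one octagon. Its seven-dimensional lattice has no resonance.

Each cycle gives two relations, so (3) implies
$$
\Phi(\mathbf1)\ge I_0(1)^{10}\big(1+8g_1(1)^5+4g_1(1)^6\big).
$$
The power series give $I_0(1)>1.266$ and $g_1(1)>0.446$. Hence
$$
\log\Phi(\mathbf1)>2.358+0.158>\tfrac{10}4,
$$
and (5) fails. For $d>7$, take the orthogonal sum of the normalized lattice with $\mathbb Z^{d-7}$. This adds no relations. ∎

For $d\le3$, Lemma 3 shows that every linearly dependent $K$ has a resonance. This proves the rule of [4] in the physical dimensions. The rule fails in $d=4$: the lattice of the 5-cycle has linearly dependent shortest vectors and freezes continuously. The rank-one argument does not use $d\le6$, so the same holds for the $(d+1)$-cycle in every $d\ge4$.

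### 5.2. Temperature dependence of the order parameter

**Theorem 3.** *The triangular, bcc and fcc models have exactly one transition, and it is of the first order. For $t<t_c$, the set $M_t$ is a single point with equal components. The common order parameter $r(t)$ is analytic and strictly decreasing, and it extends analytically beyond $t_c$. At $t=t_c$, the only maximizers are $0$ and this solid solution.*

*Proof.* Theorems 1(c) and 2(a) apply to all three models. We may therefore put $u=2s\mathbf1$ and $W=2\sum\cos\theta_\alpha$. Then
$$
\psi_t=\log G(s)-nts^2,\qquad G(s)=\langle e^{sW}\rangle,\qquad \frac{d\psi_t}{ds}=2ns\,(\chi(s)-t),
$$
where $\chi=G'/(2nsG)$. We have $\chi(0+)=1$ and $\chi(\infty)=0$. Also $t_*=\max\chi>1$, because $t_c>1$.

Appendix C shows that, for a suitable constant $q$, the Taylor coefficients of the entire function $e^{qs}(G'-2ntsG)$ change sign at most twice, and at most once if $t\le1$. By Descartes' rule for power series [13], the number of positive zeros, counted with multiplicity, does not exceed the number of sign changes.

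Thus $\chi=t$ has exactly two solutions for $1<t<t_*$ and exactly one for $t\le1$, all simple. So $\chi$ rises to its maximum and then decreases with nonzero derivative. For $t<t_*$, the only positive local maximum of $\psi_t$ is at the root $s_+(t)$ on the decreasing branch. This root is analytic and strictly decreasing in $t$.

The value of $\psi_t$ at $s_+$ has $t$-derivative $-ns_+^2<0$, and it is negative near $t_*$. It therefore vanishes only at $t_c$, and $t_c<t_*$. Finally, $r=G'(s_+)/(2nG(s_+))$ is strictly increasing in $s_+$, because $\log G$ is strictly convex. ∎

### 5.3. Lattices of arbitrary dimension

Define
$$
\Delta=\max_{\emptyset\ne A\subset K}\frac{|A|}{\operatorname{rank}A}.
$$
Let $n^*(d)$ be the largest $n$ among $d$-dimensional lattices with a second-order transition. Theorem 2 and Lemma 3 give $n^*(d)=1,2,3,5,6,8$ for $d=1,\dots,6$. These values are attained by trees, by cycles, and by two vertices joined by paths of lengths $2,3,3$.

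**Theorem 4.**

*(a) Every $d$-dimensional lattice satisfies*
$$
\frac{\Delta}{\log(30d)}<\frac{T_c}J\le\Delta .
$$

*(b) For $d\ge4$,*
$$
\frac d{32}\log_2\frac d4<n^*(d)<d\log(30d).
$$

*(c) For every $L$ there is a lattice with a first-order transition and no nonzero relation of length at most $L$.*

Bounds on exponential moments in terms of independent subsets are familiar from the theory of Sidon sets [14]. The lower bound in (a) uses in addition that $K$ consists of shortest vectors.

*Proof of (a).* By Edmonds' theorem [15], the convex hull of the indicator vectors of linearly independent subsets of $K$ is
$$
\Big\{y\ge0:\ \sum_{\alpha\in A}y_\alpha\le\operatorname{rank}A\ \text{ for all }A\Big\}.
$$
This set contains $\mathbf1/\Delta$. So there is a probability distribution $p_B$ on independent subsets $B$ with $\sum_{B\ni\alpha}p_B=1/\Delta$ for each $\alpha$. Convexity of $\log\Phi$ gives
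$$
\log\Phi(u)\le\sum_Bp_B\sum_{\alpha\in B}\log I_0(\Delta u_\alpha)\le\frac\Delta4|u|^2 ,
$$
which is the upper bound.

For the lower bound, let $A\subset K$ have rank $\rho$. Put $y=\rho\log(30\rho)$ and $t=|A|/y$. Take $u_\alpha=2/t$ on $A$ and $u_\alpha=0$ elsewhere.

Let $X=\sum_{\alpha\in A}N_\alpha k_\alpha$, where the $N_\alpha$ are independent with $\Pr(N_\alpha=j)=e^{-1/t}I_j(1/t)$. Then $\mathbb E|X|^2=y$. If $X'$ is an independent copy of $X$, equation (3) and the addition formula for $I_j$ give $\Phi(u)=e^{2y}\Pr(X=X')$.

With probability at least $\frac12$, $X$ lies in the ball of radius $\sqrt{2y}$ in the span of $A$. Distinct lattice points are at distance at least one, so this ball contains at most $(1+\sqrt{8y})^\rho$ of them. The Cauchy–Schwarz inequality then gives
$$
\Pr(X=X')\ge\tfrac14(1+\sqrt{8y})^{-\rho}.
$$
Since $y\le3.5\rho^2$, we have $4(1+\sqrt{8y})<30\rho$. Therefore
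$$
\psi_t(u)\ge y-\log4-\rho\log(1+\sqrt{8y})>0 .
$$
Hence $t_c>|A|/(\rho\log(30\rho))$, which implies the lower bound.

*Proof of (b).* A second-order transition has $t_c=1$, and $\Delta\ge n/d$. So (a) gives the upper bound. The lower bound is proved by the construction in Appendix D.

*Proof of (c).* For each $L$ and all large $d$, there are graphs on $d+1$ vertices with girth greater than $L$ and at least $d^{1+\epsilon}$ edges, where $\epsilon=\epsilon(L)>0$ [16]. We may make them connected by adding bridges. For large $d$ their lattices have $t_c>1$ by (a). ∎

Both bounds in (a) have the correct order. The simple cubic lattice attains the upper bound. The lattices of Appendix D have $T_c=J$ while $\Delta$ is at least of order $\log d$.

In (c), equation (3) gives $\Phi(u)=\prod I_0(u_\alpha)+O(|u|^{L+1})$. Through order $L$, the Landau expansion is thus the same as that of the $n$-dimensional simple cubic model, although the two transitions have different orders.

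## 6. Summary

We determined the order of the transition of the model (1) for every lattice of dimension at most six. It is of the first order exactly when three or four shortest reciprocal vectors add up to zero, and this criterion first fails in dimension seven. The equal-amplitude assumption of [3] and its findings for the triangular, bcc and fcc models follow rigorously, together with the uniqueness of the transition. In arbitrary dimension, $T_c/J$ equals $\Delta$ up to a logarithmic factor, and the largest $n$ allowing continuous freezing is of order $d\log d$.

We have not classified all lattices with $d\ge7$. Theorem 4(c) shows that a classification valid in all dimensions cannot depend only on relations of bounded length. As in [3], the interaction does not decay and the pressure is that of the ideal gas.

## Appendix A. Proof of Lemma 1

The derivative is the covariance of $\cos\theta_\alpha$ and $\cos\theta_\mu$ under the weight $\exp\sum u_\nu\cos\theta_\nu$. Write it with two independent copies $x,x'$. Substitute $x=y+y'$ and $x'=y-y'$, which preserves the uniform measure on the product of the two tori. Expanding the exponential gives
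$$
\Phi^2\,\partial_\alpha\partial_\mu\log\Phi=2\sum_{p\in\mathbb Z_{\ge0}^n}\ \prod_\nu\frac{(2u_\nu)^{p_\nu}}{p_\nu!}\ \Big\langle\sin\theta_\alpha\sin\theta_\mu\prod_\nu\cos^{p_\nu}\theta_\nu\Big\rangle^2\ge0 .
$$

Let $m$ be the primitive relation of a circuit containing $k_\alpha$ and $k_\mu$. Choose $p_\nu=|m_\nu|$, except that $p_\alpha=|m_\alpha|-1$ and $p_\mu=|m_\mu|-1$. When the product is expanded in exponentials, only the relations $0$ and $\pm m$ can contribute to its average. The coefficient of $0$ vanishes because $\sin\theta\cos^p\theta$ is odd. The coefficients of $m$ and $-m$ are equal and nonzero. This term of the sum is therefore positive. ∎

## Appendix B. Proof of Lemma 4

The bound $g_1\le\tau$ is classical (see [17]). It follows from
$$
\frac d{du}\big[u^2I_0^2-(u^2+4)I_1^2\big]=\frac2u\,(uI_0-2I_1)^2\ge0 .
$$
Termwise comparison of the power series gives $I_{j+1}\le uI_j/(2j+2)$. For $u\le2$ this yields $g_j\le\tau/|j|!$.

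Integrating $\delta'=u/2-g_1\ge u/2-\tau$ gives
$$
\delta\ge\big(\sqrt{1+u^2/4}-1\big)^2=\tau^5h(\tau),\qquad h(\tau)=\tau^{-5}\big((1-\tau^2)^{-1/2}-1\big)^2 .
$$
The function $h$ is a positive combination of $\tau^{-1},\tau,\tau^3,\dots$. It is therefore convex on $(0,1)$ and lies above its tangents.

At $\tau=\frac12$ we have $h=0.7658\ldots$ and $h'=-0.0366\ldots$. Hence $h\ge\frac34$ for $\tau\le2^{-1/2}$.

At $\tau=\frac35$ we have $h=\frac{3125}{3888}$ and $h'=\frac{25}{24}h$. Hence $h\ge0.3+0.83\,\tau$.

Averaging these two bounds with weights $\frac38$ and $\frac58$ gives $3h\ge1.4+1.55\,\tau$. ∎

## Appendix C. Sign changes used in Theorem 3

For each model we show that the relevant coefficients have the signs of $Q_j-2nt$, $j\ge1$, where $Q_1=2n$ and the sequence $Q_j$ first increases and then decreases (ties are allowed). This gives at most two sign changes, and at most one for $t\le1$.

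**The fcc model.** Take $q=0$. Here $W=8\cos\xi_1\cos\xi_2\cos\xi_3$ with independent uniform angles, so $G$ is even and $\langle W^{2j}\rangle=\binom{2j}j^3$. The coefficient of $s^{2j-1}$ gives $Q_j=8(2j-1)^2/j^3$. Thus $Q_1=8$ and $Q_2=9$, and $Q_j$ decreases for $j\ge2$.

**The triangular and bcc models.** Take $q=3$ and $q=4$, respectively. Then $q+W=|e^{i\xi_1}+\dots+e^{i\xi_q}|^2$ with independent uniform angles. Put $a_j=\langle(q+W)^j\rangle$ and $b_j=a_j/a_{j-1}$. We have
$$
e^{qs}(G'-2ntsG)=\sum_{j\ge1}\frac{a_{j-1}s^j}{(j-1)!}\,(Q_j-2nt),\qquad Q_j=\frac{b_j(b_{j+1}-q)}j .
$$
The $a_j$ are the even moments of planar random walks with $q$ unit steps. They satisfy $a_0=1$, $a_1=q$ and the recurrences [18]
$$
\begin{aligned}
(j+1)^2b_{j+1}&=10j^2+10j+3-9j^2/b_j&&(q=3),\\
(j+1)^3b_{j+1}&=20j^3+30j^2+18j+4-64j^3/b_j&&(q=4).
\end{aligned}
$$
Both right-hand sides increase with $b_j$.

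*Case $q=3$.* We claim that $9-9/j\le b_j\le9-9/(j+1)$ for $j\ge2$. This holds for $b_2=5$. Assuming it for $j$, the right-hand side of the recurrence lies between
$$
9j^2+9j+2-\frac1{j-1}\ \ge\ 9j(j+1)\qquad\text{and}\qquad 9j^2+9j+3\ \le\ \frac{9(j+1)^3}{j+2},
$$
which proves it for $j+1$. Consequently,
$$
Q_j-Q_{j+1}\ge\frac{27(j-1)(2j-1)}{j^2(j+1)}-\frac{27(2j+3)}{(j+2)(j+3)}=\frac{27(2j^3-5j^2-13j+6)}{j^2(j+1)(j+2)(j+3)} .
$$
This is positive for $j\ge4$. The values $a_2,\dots,a_5=15,93,639,4653$ give $Q_1,\dots,Q_4=6,\ 8,\ 8,\ 228/31$.

*Case $q=4$.* We claim that $16-24/j\le b_j\le16-24/(j+1)$ for $j\ge3$. This holds for $b_3=64/7$. Assuming it for $j$, the right-hand side of the recurrence lies between
$$
16j^3+24j^2+9j+4-\frac{27j}{2j-3}\ \ge\ 8(j+1)^2(2j-1)
$$
and
$$
16j^3+24j^2+15j+4\ \le\ \frac{8(j+1)^3(2j+1)}{j+2},
$$
which proves it for $j+1$. Consequently,
$$
Q_j-Q_{j+1}\ge\frac{96(2j-3)(j-1)}{j^2(j+1)}-\frac{96(2j+1)}{(j+2)(j+3)}=\frac{96(2j^3-11j^2-15j+18)}{j^2(j+1)(j+2)(j+3)} .
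$$
This is positive for $j\ge7$. The values
$$
a_2,\dots,a_8=28,\ 256,\ 2716,\ 31504,\ 387136,\ 4951552,\ 65218204
$$
give, to two decimals, $Q_1,\dots,Q_7=12,\ 18,\ 20.14,\ 20.16,\ 19.23,\ 18.00,\ 16.76$. ∎

## Appendix D. Continuous freezing with many shortest vectors

**A sufficient condition.** Suppose that no nonzero relation has all $|m_\alpha|\le3$. We show that (5) holds.

Let $P_u(y)$ be the cubic Hermite interpolant of $e^{uy}$ at the nodes $-1,0,0,1$. The remainder is a nonnegative multiple of $y^2(y^2-1)$, so $e^{u\cos\theta}\le P_u(\cos\theta)$. This trigonometric polynomial has degree at most three. Its mean therefore equals its average over $\theta=0,\pm\pi/2,\pi$, which is $\cosh^2(u/2)$. By the hypothesis on relations, the average of the product factorizes, and
$$
\Phi(u)\le\prod_\alpha\cosh^2(u_\alpha/2)<e^{|u|^2/4}\qquad(u\ne0).
$$

**Choice of vectors.** Sets of about $d\log d$ vectors in $\{0,1\}^d$ with distinct subset sums are known [19, 20]. We adapt the triangular construction of Lindström [19] to the Barnes–Wall lattices [21]. We then lift the vectors so that they become *all* the shortest vectors of a new lattice.

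Let $\phi=1+i$, and in $\mathbb C^2$ put $\epsilon_0=(1,0)$, $\epsilon_1=(0,1)$ and $\epsilon_+=(1,1)/\phi$. Define $L_1=\mathbb Z[i]\epsilon_0+\mathbb Z[i]\epsilon_+$ and $L_\nu=L_1^{\otimes\nu}$, with $L_0=\mathbb Z[i]$. Then $\epsilon_1-\epsilon_0=\phi(\epsilon_+-\bar\phi\epsilon_0)\in\phi L_1$.

Every nonzero element of $L_\nu$ has squared length at least one. Indeed, it has the form $(\phi v+w,\,w)/\phi$ with $v,w\in L_{\nu-1}$. If both blocks are nonzero, each contributes at least $\frac12$ by induction. If one block is zero, the squared length is $|v|^2\ge1$. It follows that nonzero elements of $\phi L_\nu$ have squared length at least two.

Take $A\subset\{1,\dots,\nu\}$ and an integer $0\le j\le|A|/4$. Let $P$ be the set of the $4j$ smallest elements of $A$. Let $v_{A,j}\in L_\nu$ be the tensor product with factors $\epsilon_+$ on $P$, $\epsilon_1$ on $A\setminus P$ and $\epsilon_0$ elsewhere. Since $\phi^4=-4$, in the standard basis indexed by subsets we have
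$$
v_{A,j}=(-4)^{-j}\sum_{A\setminus P\subset B\subset A}e_B .
$$
These are real unit vectors, and there are more than $\sum_A|A|/4=\nu2^{\nu-3}$ of them.

They satisfy no nonzero relation with all $|m_{A,j}|\le3$. To see this, choose $A$ maximal among the sets with a nonzero coefficient. The $e_A$ component of the relation reads $\sum_jm_{A,j}(-4)^{-j}=0$. The nonzero coefficient with the largest $j$ would then be divisible by four.

**Lifting.** Let $F_P$ be the family of these vectors with a given $P$. Its members are orthonormal and congruent modulo $\phi L_\nu$. They lie at squared distance $s_P=1-1/|F_P|$ from their centroid $c_P$. Put
$$
\lambda=2-2^{-\nu},\qquad \eta_P=\sqrt{\lambda-s_P}.
$$
Since $|F_P|\le2^\nu$, we have $2\eta_P^2>\lambda$.

Introduce a new orthogonal unit vector $f_P$ for each $P$. Let $\Gamma$ be the group generated by the vectors
$$
k_v=(v-c_P)+\eta_Pf_P,\qquad v\in F_P,
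$$
each of squared length $\lambda$. A general element of $\Gamma$ is
$$
y-\sum_Pz_Pc_P+\sum_Pz_P\eta_Pf_P,\qquad y=\sum_vm_vv,\quad z_P=\sum_{v\in F_P}m_v .
$$
There are three cases.

1. If all $z_P$ vanish, then $y\in\phi L_\nu$. The element is zero or has squared length at least $2>\lambda$.
2. If $\sum z_P^2\ge2$, its squared length is at least $2\min\eta_P^2>\lambda$.
3. Otherwise, up to an overall sign, one $z_P$ equals $1$ and the others vanish. Then $y$ is congruent modulo $\phi L_\nu$ to every member of $F_P$. If $y\in F_P$, the element is $k_y$. If not, $|y-v|^2\ge2$ for all $v\in F_P$. Averaging over $v$ gives $|y-c_P|^2\ge2-s_P>s_P$, so the squared length exceeds $\lambda$.

Thus $\Gamma$ is a lattice of rank at most $2^{\nu+1}$ whose shortest vectors are exactly the $\pm k_v$. A relation among the $k_v$ forces all $z_P=0$, and is therefore a relation among the $v$. The sufficient condition applies, and the transition is of the second order.

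Given $d\ge4$, take $\nu=\lfloor\log_2d\rfloor-1$. Rescale $\Gamma$ and add orthogonal unit vectors to reach dimension $d$, which creates no new relations. The resulting lattice has
$$
n>\nu2^{\nu-3}>\frac d{32}\log_2\frac d4 .\qquad∎
$$
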